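\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ed}{\tilde\epsilon_d}
\newcommand{\es}{\tilde\epsilon_s}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}%
  {1.5ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\begin{document}
\title{Exact phase diagram of the Random Language Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Random Language Model (RLM) is an ensemble of context-free grammars with
$N$ hidden symbols and lognormal rule weights. Approximate theories of its
scaling limit, $N\to\infty$ at fixed rescaled temperature $x$, place the onset
of correlations at $x=1$, nonuniform marginals at $x=1/2$, and freezing at
$x=1/8$. Here, we find the free energy, the entropy of derivations, and the
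entropy of the visible text exactly, at leading order in $\log N$. The proofs
hold simultaneously for trees of every shape and of unbounded size. For
deterministic emission we confirm freezing at $x=1/8$. However, the words of
long sentences become correlated only at $x=1/4$, where the text starts to
determine its derivation, and their marginals keep maximal entropy down to
$x=1/8$. For random emission the weighted and probabilistic versions of the
model, so far thought to share a phase diagram, have six and four phases
respectively. The main tool is a bound on the effect of reusing rules.
\end{abstract}

\maketitle

A learner of language, whether a child or a Large Language Model, sees words
but never the trees behind them. How selective must a grammar be before its
text differs from noise? When does the text reveal how it was generated? The
Random Language Model (RLM) of De Giuli \cite{DeGiuli19} turns these questions
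into statistical mechanics. Random grammars also serve as test beds for neural
networks, where the roles of ambiguity \cite{Parley26} and of rule sparsity
\cite{Hernandez26} have recently been studied in layered models.

A context-free grammar grows a binary tree by rules $a\to bc$ acting on hidden
symbols. It then converts the leaves to words by emission rules $a\to B$. In
the RLM each rule has a random weight, and the spread of the weights acts as an
inverse temperature. The crossover seen in Ref.~\cite{DeGiuli19} was argued not
to be a phase transition at finite grammar size \cite{Nakaishi22}.

Giorlandino, De Giuli and Goldt \cite{GDG26} then identified a scaling limit
that connects the RLM to the Random Energy Model (REM) \cite{Derrida81}. From
the breakdown of the central limit theorem at one branch, they inferred that
correlations appear at rescaled temperature $x=1$ and nonuniform marginals at
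$x=1/2$. A semi-annealed approximation gave freezing at $x=1/8$.
Ref.~\cite{DeGiuli26} extends this approximation to random emission rules at
rescaled temperature $y$. It finds independent freezing lines $x=1/8$ and
$y=1/4$, for both weighted and probabilistic grammars. The obstacle to an exact
treatment is that a large tree uses the same random weights many times.

Here, we remove this obstacle and solve the RLM at leading order in $\log N$.
The solution proves the freezing transition of Ref.~\cite{GDG26} and corrects
its other two thresholds. It confirms the freezing lines of
Ref.~\cite{DeGiuli26} for probabilistic grammars and replaces them for weighted
ones. It also gives the entropy of the visible text, which has transitions of
its own.

\paragraph{Model definition}
There are $N$ hidden symbols and $T=\lceil N^\tau\rceil$ words, with $\tau>0$.
The log-weights $X_{abc}$ and $Y_{aB}$ are independent centered Gaussians of
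variances $1/(2\ed)$ and $1/(2\es)$. We let $N\to\infty$ at fixed
$x=\ed\log N>0$ and $y=\tau\es\log N>0$. Set
\[
\xi=X/\log N,\qquad \zeta=Y/\log N,\qquad \eta=y/\tau,
\]
so that $\xi$ and $\zeta$ have densities proportional to $N^{-x\xi^2}$ and
$N^{-\eta\zeta^2}$.

Fix a binary tree $\TT$ with $n\ge1$ branches and $\ell=n+1$ leaves. A
derivation consists of hidden symbols $\sigma$, with the start symbol $1$ at
the root, and a text $o$. Its energy, in units of $\log N$, is
\begin{equation}
E(\sigma,o)=-\sum_{\rm branches}\xi_{abc}-\sum_{\rm leaves}\zeta_{aB}.
\end{equation}
As in Ref.~\cite{DeGiuli26}, we distinguish two models. In the weighted model
W, a derivation has probability $N^{-E}/Z$. In the probabilistic model P, each
weight $e^{X_{abc}}$ or $e^{Y_{aB}}$ is first divided by its row sum,
$\sum_{b'c'}e^{X_{ab'c'}}$ or $\sum_{B'}e^{Y_{aB'}}$. We also treat the
\emph{deterministic surface} of Ref.~\cite{GDG26}, where the words are the leaf
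symbols themselves and there are no $Y$ weights.

For a given grammar, $\langle\cdot\rangle$ is the average over derivations,
$S_d$ is the Shannon entropy of $(\sigma,o)$, and $S_o$ is that of $o$.
Entropies are in units of $\log N$ unless stated otherwise. We write $\EE$ for
the average over grammars, ``whp'' for ``with probability tending to one over
the grammar'', and $z_+=\max(z,0)$. Constants $C,c>0$ do not depend on $N$ or
$\TT$.

We write $f\lesssim g$ if, for every $\delta>0$, there is an $n_0$
\emph{independent of $N$} such that, whp,
\begin{equation}
f(\TT)\le g(\TT)+\delta n\quad\text{simultaneously for all trees with }n\ge n_0 .
\end{equation}
If also $g\lesssim f$, we write $f\simeq g$. Such a statement covers the limits
$n\to\infty$ and $N\to\infty$ in either order. Mixing over the at most $4^n$
trees of a given size changes entropies by at most $n\log_N4$, so the results
also hold when the tree is hidden. Entropies add over the sentences of a corpus.

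\paragraph{Local correlations and marginals}
We start with the one-branch observables of Ref.~\cite{GDG26}. They are
obtained from the distribution proportional to $e^{X_{abc}}$ by summing out $k$
indices: $k=1$ for two siblings and $k=2$ for one symbol. Let $\Delta_k$ be the
maximal entropy $(3-k)\log N$ minus the actual entropy, in nats.

Let $U_i$ be the $N^{3-k}$ partial sums, each divided by its mean, and let a
bar denote the average over $i$. With $\Phi(U)=U\log U-U+1$,
\[
\Delta_k=\big[\,\overline{\Phi(U)}-\Phi(\overline U)\big]/\,\overline U .
\]
For $1<p\le2$ we have $0\le\Phi(U)\le C|U-1|^p$. The von Bahr--Esseen
inequality \cite{vonBahr65} states that $\EE|\sum z_i|^p\le2\sum\EE|z_i|^p$ for
independent centered $z_i$. It gives
\begin{equation}\label{local}
\EE|U-1|^p\le C\,N^{-(p-1)(k-p/4x)} .
\end{equation}
If $x>1/(4k)$, choose $p<4kx$. Then $\overline U\to1$, and $\Delta_k$ vanishes
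in probability as a power of $N$. If $x<1/(4k)$, the whole triple has only the
REM entropy $(3-1/4x)_+\log N+o(\log N)$ \cite{Derrida81}, so $\Delta_k$ is of
order $\log N$.

The thresholds are therefore $x=1/4$ for siblings and $x=1/8$ for one symbol.
These are the points where the law of large numbers fails. At the central limit
thresholds, Eq.~\eqref{local} still gives $\Delta_1=O(N^{-1/2})$ at $x=1$ and
$\Delta_2=O(N^{-1})$ at $x=1/2$. The entropy drops reported there in
Ref.~\cite{GDG26} are thus finite-size effects.

\paragraph{Repeated rules}
On a full tree, averaging $Z$ over grammars is useless: the derivation that
repeats $1\to11$ contributes a factor $N^{n^2/4x}$ to $\EE Z$. The next bound
shows that a typical grammar nevertheless obeys the annealed estimate that
would hold if every node had fresh weights.

\medskip\noindent{\bf Lemma 1.} {\it Let $A_{abc}\ge0$ have independent rows
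$a$, and let the vector $w\ge0$ be independent of $A$. Suppose that
$\EE A_{abc}\le CN^{\alpha-2}$ and $\EE w_a\le CN^{\gamma}$. Then for every
$\delta>0$, whp, all trees with $n\ge1$ satisfy}
\begin{equation}\label{lem1}
\log_N\sum_\sigma\prod_{\rm branches}A_{abc}\prod_{\rm leaves}w_a
\le \alpha n+\gamma(n+1)+\delta n .
\end{equation}

\noindent{\it Proof.} After rescaling $A$ and $w$ and renaming $\delta$, it is
enough to show that the sum is at most $2$ when $\EE A_{abc}\le N^{-2-\delta}$
and $\EE w_a\le N^{-\delta}$. Write $\|\cdot\|$ for the sum of the entries of a
vector. By Markov's inequality, whp $\|w\|\le N$ and $w_1\le1$. Condition on
such a $w$.

Let $R_a(\phi)=\sum_{bc}A_{abc}\phi_b\phi_c$. We construct a vector $\phi$ with
\begin{equation}\label{super}
\phi_a\ge w_a,\qquad \phi_a\ge R_a(\phi),\qquad \phi_1\le2 .
\end{equation}
By induction from the leaves, $\phi_a$ then bounds the sum on every tree with
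root symbol $a$, which proves the lemma.

Put $\theta=N^{\delta/4}$, $L=\lceil2/\delta\rceil+1$, $\phi^{-1}=0$ and
$\psi^0_a=1+w_a$. For $0\le j<L$ define
\[
\phi^j=\phi^{j-1}+\psi^j,\qquad D^j_a=R_a(\phi^j)-R_a(\phi^{j-1})\ge0 .
\]
Set $\psi^{j+1}_a=0$ if $D^j_a\le1/L$. Otherwise let $\psi^{j+1}_a$ be $D^j_a$
rounded up to an integer power of $\theta$. Thus
$D^j_a-1/L\le\psi_a^{j+1}\le\theta D^j_a$.

Let $G_j$ be the event that $\|\psi^i\|\le2N^{1-i\delta/2}$ for all $i\le j$.
The event $G_0$ holds. On $G_j$, the history $(\psi^1_a,\dots,\psi^j_a)$ of a
symbol $a$ lies in a fixed set whose size is bounded independently of $N$,
because of the rounding. For each history in this set, run the recursion with
the entries of $a$ prescribed by hand. The resulting vectors do not depend on
row $a$. If they satisfy the bounds defining $G_j$, the average of $D_a^j$ over
that row is at most
\[
N^{-2-\delta}\big(\|\phi^j\|^2-\|\phi^{j-1}\|^2\big)
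\le2N^{-2-\delta}\|\phi^j\|\,\|\psi^j\|\le CN^{-\delta-j\delta/2}.
\]
On $G_j$ the true recursion coincides with one of the prescribed ones. Summing
over histories gives
\begin{equation}\label{cavity}
\EE\big[\psi_a^{j+1}\mathbf 1_{G_j}\big]\le CN^{-3\delta/4-j\delta/2}.
\end{equation}
Summing over $a$ and using Markov's inequality, we get
$\PP(G_j\setminus G_{j+1})\le CN^{-\delta/4}$. So $G_L$ holds whp.

Every nonzero entry of $\psi^{j+1}$ exceeds $1/L$. On $G_L$ we have
$\|\psi^L\|\le2N^{-\delta/2}$, which forces $\psi^L=0$ for large $N$. Likewise,
Eq.~\eqref{cavity} shows that whp $\psi^j_1=0$ for all $j\ge1$. Then
$\phi=\phi^{L-1}$ has $\phi_1=1+w_1\le2$ and
\[
R_a(\phi)=\sum_{j<L}D^j_a\le1+\sum_{j=1}^L\psi^j_a\le\phi_a .
\]
This establishes Eq.~\eqref{super}. \hfill$\square$

\paragraph{Energy and entropy}
The solution is expressed through the typical values $u$ and $v$ of $\xi$ and
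$\zeta$ in a derivation. Define
\begin{equation}\label{F}
s=xu^2,\qquad t=\eta v^2,\qquad F=2+\tau-s-t+u+v .
\end{equation}
The rules in use belong to the heaviest fractions $N^{-s}$ and $N^{-t}$ of all
branching and emission rules. From now on, $(u,v)$ is the unique maximizer of
the strictly concave function $F$ under the constraints
\begin{align}
\text{P:}&\quad s\le2,\quad t\le\tau; \label{domP}\\
\text{W:}&\quad s\le2,\quad t\le1+\tau,\quad s+t\le2+\tau. \label{domW}
\end{align}
For the deterministic surface, in either model, set $\tau=t=1$ and $v=0$, and
maximize over $s\le2$ alone.

\medskip\noindent{\bf Theorem 1.} {\it In model W, $\log_NZ\simeq nF$. In both
models,}
\begin{align}
\langle E\rangle&\simeq-n(u+v),\label{En}\\
S_d&\simeq n\,(2+\tau-s-t),\label{Sd}\\
S_o&\simeq n\,\min\{\tau,\ 1+\tau-t,\ 2+\tau-s-t\}.\label{So}
\end{align}

The proof is in End Matter. The constraints count available choices. A branch
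adds two hidden symbols, there are $N^{1+\tau}$ emission rules, and a branch
and a word together offer $N^{2+\tau}$ choices. In model P a leaf symbol is
drawn without regard to its emission weights, so only the $N^\tau$ words are
available. Constrained maxima of this type describe the nonhierarchical
generalized REM of Bolthausen and Kistler \cite{BK06}. That model has a fixed
number of variables and independent couplings for each interaction. Here the
number of variables is unbounded, and all branches share their couplings.

\paragraph{Freezing transitions}
The unconstrained maximum lies at $s_0=1/(4x)$ and $t_0=\tau/(4y)$. In model P
we get $s=\min(s_0,2)$ and $t=\min(t_0,\tau)$. There are four phases, separated
by the lines $x=1/8$ and $y=1/4$ predicted in Ref.~\cite{DeGiuli26}.

In model W we maximize $2\sqrt{s_0s}-s+2\sqrt{t_0t}-t$ over the pentagon
\eqref{domW}. This gives the six phases of Table~\ref{tab}, on each of which
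$F$ has a different analytic form. For $x>1/8$ nothing happens at $y=1/4$,
because the leaves can move to rare symbols with heavy emission rules. This
uses up choices that the bulk would otherwise have. The entropy vanishes on the
line
\begin{equation}
\frac1x+\frac\tau y=4(2+\tau),\qquad \frac18\le x\le\frac14,
\end{equation}
where bulk and surface freeze together. For example, at $\tau=1$ and $x=y=1/7$,
model W has $S_d\simeq0$ while model P has $S_d\simeq n/4$.

\begin{table}[h]
\caption{\label{tab}Phases of model W. The last three divide the region
$s_0>1$, $t_0>\tau$, $s_0+t_0>2+\tau$, in which $S_d\simeq0$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Phase & Region & $(s,t)$\\ \hline
Unfrozen & $s_0<2$, $t_0<1+\tau$, $s_0+t_0<2+\tau$ & $(s_0,t_0)$\\
Frozen bulk & $s_0>2$, $t_0<\tau$ & $(2,t_0)$\\
Frozen surface & $s_0<1$, $t_0>1+\tau$ & $(s_0,1+\tau)$\\ \hline
Fully frozen, led by bulk & $t_0/s_0<\tau/2$ & $(2,\tau)$\\
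Fully frozen, joint & $\tau/2<t_0/s_0<1+\tau$ & $(2+\tau)(s_0,t_0)/(s_0+t_0)$\\
Fully frozen, led by surface & $t_0/s_0>1+\tau$ & $(1,1+\tau)$
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph{Emergence of visible structure}
Subtracting Eq.~\eqref{So} from Eq.~\eqref{Sd} gives the ambiguity of the text,
that is, the entropy of the derivation given the words:
\begin{equation}\label{kappa}
H(\sigma|o)\simeq n\kappa,\qquad\kappa=\max\{0,\ 1-s,\ 2-s-t\}.
\end{equation}
At leading order there are three kinds of text. For $t<1$ and $s+t<2$, the text
has the entropy of \emph{noise}. For $t>1$ and $s<1$, it is \emph{lexical}: the
vocabulary is restricted, but $S_o$ equals the sum of the single-word entropies
[see Eq.~\eqref{words}]. For $s>1$ and $s+t>2$, it is \emph{parsable}: the
words determine the derivation up to $o(\log N)$ nats per word. The boundaries
run through the unfrozen phase, where $F$ is analytic. They are analogous to
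the rate at which the output of a random code stops resembling noise
\cite{Han93}.

\paragraph{Application to the deterministic surface}
In the setting of Ref.~\cite{GDG26} we have $s=\min(1/4x,2)$ and
$u=\min(1/2x,\sqrt{2/x})$. Eq.~\eqref{En} therefore proves the leading-order
energy proposed there, with its transition at $x=1/8$. In this setting we can
also treat short sentences and single words.

\medskip\noindent{\bf Theorem 2.} {\it For the deterministic surface, in both
models:

(i) The results for $Z$, $\langle E\rangle$ and $S_d$ hold with $n_0=1$, and so
does}
\begin{equation}\label{short}
S_o\simeq\min\{n+1,\ n(2-s)\}.
\end{equation}

{\it (ii) For $x>1/8$, the single-word entropies satisfy
$\sum_iH(o_i)\simeq n$, now with $n_0$ large. Hence}
\begin{equation}\label{corr}
\sum_iH(o_i)-S_o\simeq n\Big(\frac1{4x}-1\Big)_+ .
\end{equation}

Eq.~\eqref{corr} measures all correlations among the words of a long sentence.
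They set in at $x=1/4$, exactly where the ambiguity vanishes. Above this point
the entropies of text and derivation differ by $n(1-1/4x)$, so they cannot be
identified even though the surface is deterministic. By Eq.~\eqref{short},
sentences of $\ell\ge3$ words lose maximal entropy at
\begin{equation}
x_\ell=\frac{\ell-1}{4(\ell-2)}=\frac12,\ \frac38,\ \frac13,\ \dots\ \to\frac14 .
\end{equation}

\paragraph{Conclusion:}
One two-variable maximization determines the thermodynamics of the RLM and the
entropy of its text. With a deterministic surface, long sentences have the
entropy of noise for $x>1/4$ and are frozen for $x<1/8$. In between they are
correlated and parsable, yet still carry an entropy of order $\log N$ per word.
With a random surface, normalizing the rules changes the phase diagram. These
results concern the leading order in $\log N$. They do not address the $O(1)$
entropy of the frozen phase or the Heaps exponents estimated in
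Refs.~\cite{GDG26,DeGiuli26}. Lemma 1 needs only independent rows and a first
moment, so it also applies to other weight distributions.

\section{End Matter}

We first prove the free energy formula and show that the rules in use
concentrate at the levels $(u,v)$, in the sense that
\begin{equation}\label{Q}
\langle Q\rangle\simeq0,\qquad
Q=\sum_{\rm branches}x(\xi-u)^2+\sum_{\rm leaves}\eta(\zeta-v)^2 .
\end{equation}
We then deduce the entropies. For the deterministic surface, omit all emission
terms and take $w_a=1$ in Lemma 1.

\medskip
{\it Lower bound on the partition function:}
Choose $u',v'>0$ near $(u,v)$ and strictly inside the constraint set, with
corresponding $s'$ and $t'\ne\tau$. Call a branching rule \emph{good} if its
weight lies in the upper $N^{-s'}$ quantile of its distribution. Define good
emission rules likewise with $N^{-t'}$. Good rules have $\xi\ge u'-o(1)$ and
$\zeta\ge v'-o(1)$. We use the Chernoff bound that a binomial variable of mean
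$m$ falls below $m/2$ with probability at most $e^{-m/8}$. When $m$ is a
positive power of $N$, this allows a union bound over all symbols.

Suppose first that $t'<\tau$. Whp every symbol heads at least $N^{2-s'}/2$ good
branching rules and $N^{\tau-t'}/2$ good emission rules. Hence, for all $a$,
\begin{equation}\label{rows}
\sum_{bc}e^{X_{abc}}\ge N^{2-s'+u'-o(1)},\qquad
\sum_Be^{Y_{aB}}\ge N^{\tau-t'+v'-o(1)} .
\end{equation}
Summing from the leaves upwards gives $\log_NZ\gtrsim nF(u',v')$.

Now suppose that $t'>\tau$, which occurs only in model W. Put $r=t'-\tau$ and
$g=2-s'-r$. The constraints give $0<r<1$ and $g>0$, and we may assume that
$r/g$ is not an integer. Assign to each tree the exponent $d=gn-r$, so that a
single leaf has $d=-r$. If the root has subtrees $\TT_1$ and $\TT_2$, then
\begin{equation}\label{add}
d=2-s'+d_1+d_2 .
\end{equation}
Call a tree small if $d<0$ and large otherwise. There are finitely many small
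trees. Split the symbols into disjoint classes of size at least $cN$: one for
each small tree with $n\ge1$, and one more, $V_*$, containing the start symbol.

We define sets $V_\TT$ of admissible root symbols with
$|V_\TT|\ge cN^{1+\min(d,0)}$ whp. For a large tree take $V_\TT=V_*$. For a
single leaf take the symbols with a good emission rule, which each symbol has
with probability at least $cN^{-r}$. For any other small tree take the symbols
of its class that head a good rule into $V_{\TT_1}\times V_{\TT_2}$. Their rows
have not been examined before. By Eq.~\eqref{add}, they qualify independently
with probability at least $cN^d$. The size bound follows because
$1+d\ge1-r>0$.

For a large tree, the mean number of good rules from a given $a\in V_*$ into
$V_{\TT_1}\times V_{\TT_2}$ is at least
\[
cN^{2-s'+\min(d_1,0)+\min(d_2,0)} .
\]
The exponent equals $d>0$ if both subtrees are small, and is at least $g>0$
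otherwise. Only finitely many pairs of sets occur, and they are independent of
the rows in $V_*$. So whp every $a\in V_*$ attains half the mean for every
pair. By induction and Eq.~\eqref{add}, each root symbol in $V_\TT$ has at
least $c^nN^{\max(d,0)}$ derivations made of good rules. Since
$g=2+\tau-s'-t'$, we again obtain $\log_NZ\gtrsim nF(u',v')$.

Letting $(u',v')\to(u,v)$ gives $\log_NZ\gtrsim nF$.

\medskip
{\it Upper bound in model W:}
We combine Lemma 1 with fractional moments, a device familiar from directed
polymers \cite{Evans92}. Let $\mu-\nu\ge0$ and $\nu-1\ge0$ be the Lagrange
multipliers of the constraints $s\le2$ and $s+t\le2+\tau$. Set
\[
f_1(\xi)=\xi+\mu(2-x\xi^2),\qquad f_2(\zeta)=\zeta+\nu(\tau-\eta\zeta^2),
\qquad v_m=\sqrt{(1+\tau)/\eta}.
\]
The Karush--Kuhn--Tucker conditions give $f_1(u)+f_2(v)=F$, $f_1'(u)=0$ and
$f_2'(v)\ge0$, with $f_2'(v)=0$ unless $v=v_m$. Since $\mu\ge\nu\ge1$,
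\[
f_1(\xi)\le f_1(u)-x(\xi-u)^2,\qquad
f_2(\zeta)\le f_2(v)-\eta(\zeta-v)^2\quad(\zeta\le v_m).
\]
Define the tilted levels $\tilde\xi=\xi+x(\xi-u)^2/2$ and
$\tilde\zeta=\zeta+\eta(\zeta-v)^2/2$. Gaussian integration gives
\begin{equation}\label{mom}
\EE N^{\tilde\xi/\mu}\le CN^{f_1(u)/\mu-2},\qquad
\EE\big[N^{\tilde\zeta/\nu}\mathbf 1_{\zeta\le v_m}\big]\le CN^{f_2(v)/\nu-\tau}.
\end{equation}
Whp all $\zeta_{aB}\le v_m$, because
$\PP(\zeta>v_m)\le CN^{-1-\tau}/\sqrt{\log N}$. Let
$O_a=\sum_BN^{\tilde\zeta_{aB}}\mathbf 1_{\zeta_{aB}\le v_m}$. Jensen's
inequality and the bound $(\sum z_i)^p\le\sum z_i^p$, valid for $0<p\le1$, give
\[
\EE\,O_a^{1/\mu}\le\big(\EE\,O_a^{1/\nu}\big)^{\nu/\mu}\le CN^{f_2(v)/\mu}.
\]
The same bound shows that $\tilde Z=Z\langle N^{Q/2}\rangle$ satisfies, whp,
\[
\tilde Z^{1/\mu}\le\sum_\sigma\prod_{\rm branches}N^{\tilde\xi_{abc}/\mu}
\prod_{\rm leaves}O_a^{1/\mu}.
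\]
Lemma 1 now gives $\log_N\tilde Z\lesssim nF$. Since $Z\le\tilde Z$, the lower
bound yields $\log_NZ\simeq nF$. Jensen's inequality then gives
$\langle Q\rangle\le2\log_N(\tilde Z/Z)\lesssim0$, which is Eq.~\eqref{Q}.

\medskip
{\it Concentration in model P:}
Put $f_X=2-s+u$. By Eq.~\eqref{rows}, for any $\delta>0$, whp every branching
rule has probability at most $N^{\delta+\min(0,\xi-f_X)}$. Consider
\[
\Gamma(\xi)=2-x\xi^2+\min(0,\xi-f_X).
\]
This function vanishes at $u$. It is nonpositive everywhere: trivially if
$x\xi^2\ge2$, and by the maximality of $u$ otherwise. Since $\Gamma+x\xi^2$ is
concave, $\Gamma(\xi)\le-x(\xi-u)^2$. Therefore
$A=N^{\min(0,\xi-f_X)+x(\xi-u)^2/2}$ has $\EE A\le CN^{-2}$. The same argument
with $f_Y=\tau-t+v$ shows that
\[
w_a=\sum_BN^{\min(0,\zeta_{aB}-f_Y)+\eta(\zeta_{aB}-v)^2/2}
\]
has $\EE w_a\le C$. Lemma 1 with $\alpha=\gamma=0$ gives
$\log_N\langle N^{Q/2}\rangle\lesssim0$, and Eq.~\eqref{Q} follows.

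\medskip
{\it Entropy of derivations:}
Eq.~\eqref{En} follows from Eq.~\eqref{Q} by the Cauchy--Schwarz inequality. In
model W, the identity $S_d=\log_NZ+\langle E\rangle$ gives Eq.~\eqref{Sd}. In
model P, Eq.~\eqref{rows} gives $S_d\gtrsim nF+\langle E\rangle$, which is the
lower bound in Eq.~\eqref{Sd}. For the upper bound, Gibbs' inequality gives,
for any fixed $K>0$,
\[
S_d\le K\langle Q\rangle+\log_N\sum_{\sigma,o}N^{-KQ}.
\]
Gaussian integration gives
\begin{equation}\label{K}
\EE N^{-Kx(\xi-u)^2}\le N^{-sK/(K+1)},\qquad
\EE N^{-K\eta(\zeta-v)^2}\le N^{-tK/(K+1)} .
\end{equation}
By Lemma 1, $S_d\lesssim n[2+\tau-(s+t)K/(K+1)]$. Now let $K\to\infty$.

\medskip
{\it Counting parses:}
Fix a small $\delta>0$. Call a rule \emph{heavy} if $\xi\ge u-\delta$ (or
$\zeta\ge v-\delta$), and \emph{light} otherwise. Rules are heavy
independently, with probabilities at most $N^{-\hat s}$ and $N^{-\hat t}$,
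where $\hat s=x(u-\delta)^2$ and $\hat t=\eta(v-\delta)^2$. Each use of a light
rule adds at least $c\delta^2$ to $Q$. So the mean number $\Lambda$ of such
uses satisfies $\Lambda\simeq0$.

A \emph{fragment} is a tree with $k$ branches whose root is pinned to a given
symbol. Each leaf is pinned to a given symbol, emits a given word, or is left
free. Let $\mathcal N$ count its labelings by hidden symbols that use only
heavy rules.

\medskip\noindent{\bf Lemma 2.} {\it Fix $k$. Whp
$\mathcal N\le N^{\omega+\delta}$ for all fragments of the following types,
simultaneously for all pins and words.

(a) If no leaf is free, $\omega=k\hat\kappa$, where
$\hat\kappa=\max\{0,1-\hat s,2-\hat s-\hat t\}$.

(b) If all leaves are pinned, $\omega=[k(1-\hat s)-1]_+$.

(c) If the branches form a path to one pinned leaf and the other leaves are
free, $\omega=[k(2-\hat s)-1]_+$.}

\medskip\noindent{\it Proof.} We use high moments, as for subgraph counts in
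random graphs \cite{JOR04}. Write $\mathcal N^q$ as a sum over sequences of $q$
labelings. Group them by their pattern of equalities among symbols, including
the pins. The number of patterns depends only on $k$ and $q$.

Read the labelings in order. Call a rule new if no earlier labeling uses it.
Call a symbol new if it is neither a pin nor used earlier. Suppose that a
labeling brings $m$ distinct new symbols, $i\le k$ distinct new branching
rules, and $j$ distinct new emission rules. It multiplies the expected
contribution of the pattern by at most $N^{m-\hat si-\hat tj}$. Any rule
containing a new symbol is itself new. We check that the exponent is at most
$\omega$.

(a) Each new symbol is a child in a new branching rule, so $m\le2i$. It also
heads a new branching or emission rule, so $m\le i+j$. Thus
\[
m-\hat si-\hat tj\le i(1-\hat s)+\min(i,j)-\hat tj
\le i\,[1-\hat s+(1-\hat t)_+]\le k\hat\kappa .
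\]

(b) Each new symbol heads a new branching rule. A new rule closest to the root
has a head that is not new. Hence $m\le(i-1)_+$.

(c) The new symbols occupy child positions of the new rules. In the deepest new
rule, the child on the path is not new. Hence $m\le(2i-1)_+$.

In each case $\EE\mathcal N^q\le CN^{q\omega}$, so
$\PP(\mathcal N>N^{\omega+\delta})\le CN^{-q\delta}$. The number of fragments
is polynomial in $N$, so a large fixed $q$ completes the proof.
\hfill$\square$

\medskip
Condition on whether a fragment of an actual derivation contains a light rule.
Since the fragment has at most $2k$ unpinned nodes, Lemma 2 gives
\begin{equation}\label{frag}
H(\text{labeling}\,|\,\text{pins, words})
\le\omega+\delta+\log_N2+2k\,\PP(\text{some rule is light}).
\end{equation}

\medskip
{\it Entropy of the text:}
Clearly $S_o\le S_d$ and $S_o\le(n+1)\log_NT$. Each word is a function of its
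emission rule. Applying Gibbs' inequality to that rule at each leaf gives
\[
\sum_iH(o_i)\le K\langle Q\rangle
+(n+1)\log_N\sum_{aB}N^{-K\eta(\zeta_{aB}-v)^2}.
\]
By Eq.~\eqref{K} and Markov's inequality, followed by $K\to\infty$,
\begin{equation}\label{words}
S_o\le\sum_iH(o_i)\lesssim n(1+\tau-t).
\end{equation}
This proves the upper bound in Eq.~\eqref{So}.

For the lower bound, fix $k_0$. Repeatedly cut off a minimal subtree with at
least $k_0$ branches, leaving its root behind as a pinned leaf. This divides
$\TT$ into at most $n/k_0+1$ fragments, each with fewer than $2k_0$ branches.
Revealing a fragment's root symbol costs at most one unit of entropy.
Eq.~\eqref{frag} in case (a) then gives
\[
H(\sigma|o)\le n\hat\kappa+(n/k_0+1)(2+\delta)+4k_0\Lambda .
\]
For fixed $k_0$ and $\delta$, the last term is $\simeq0$. Letting
$k_0\to\infty$ and $\delta\to0$ gives $H(\sigma|o)\lesssim n\kappa$. For the
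deterministic surface, case (b) gives the same bound with $\kappa=(1-s)_+$.
Hence $S_o=S_d-H(\sigma|o)\gtrsim n(2+\tau-s-t-\kappa)$. This equals the right
side of Eq.~\eqref{So}, and Theorem 1 is proved.

\medskip
{\it Short sentences:}
For the deterministic surface, the bounds on $Z$, $Q$, $\langle E\rangle$ and
$S_d$ use only the first part of Eq.~\eqref{rows} and Lemma 1 with $\gamma=0$.
They therefore hold for all $n\ge1$. Eq.~\eqref{short} follows from Theorem 1
for large $n$, so only finitely many trees remain. On each of these,
$S_o\le\min(n+1,S_d)$. Conversely, treat the whole tree as a fragment of type
(b). Eq.~\eqref{frag} bounds $H(\sigma|o)$ by $[n(1-s)-1]_+$, up to an
arbitrarily small error. Subtracting this from $n(2-s)$ gives
Eq.~\eqref{short}, and proves Theorem 2(i).

\medskip
{\it Single-word marginals:}
Let $x>1/8$, so that $s<2$, and fix $k$ with $k(2-s)>1$. For a branch $\beta$,
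let $h_\beta$ be the entropy of its two children given its head. Both models
are Markov on the tree, so $S_d=\sum_\beta h_\beta$. By a Chernoff bound, whp
every symbol heads at most $N^{2-\hat s+\delta}$ heavy rules. Thus
\[
h_\beta\le2-\hat s+\delta+\log_N2+2\,\PP(\text{the rule at $\beta$ is light}).
\]
Letting $\delta\to0$ gives $\sum_\beta(h_\beta-2+s)_+\simeq0$. Since
$S_d\simeq n(2-s)$, it follows that $\sum_\beta|h_\beta-2+s|\simeq0$.

Take a leaf $i$ of depth at least $k$, and the path $\pi_i$ formed by the $k$
branches above it. Given the top symbol, the labeling of this fragment has
entropy $\sum_{\beta\in\pi_i}h_\beta$. Revealing $o_i$ lowers this entropy by at
most $H(o_i)$ and leaves a fragment of type (c). By Eq.~\eqref{frag},
\[
H(o_i)\ge1-\sum_{\beta\in\pi_i}|h_\beta-2+s|-k(s-\hat s)-\delta-\log_N2
-2k\,\PP(\text{some rule on $\pi_i$ is light}).
\]
Each branch lies on at most $2^k$ of these paths, and at most $2^k$ leaves have
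depth below $k$. Summing over $i$ and letting $\delta\to0$ gives
$\sum_iH(o_i)\gtrsim n$. Since $H(o_i)\le1$, Theorem 2(ii) follows.

\end{document}
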